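# Exact localization length of a quasi one-dimensional wire with magnetic impurities: a transfer matrix study of the spin-flip crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the localization length of a disordered wire whose two spin species are coupled by frozen magnetic impurities. Within a random matrix description of the wire, the result holds for any number of channels and any spin-flip rate, in both the orthogonal and unitary classes. In thick wires the localization length doubles along a universal ratio of modified Bessel functions. The derivation uses a weighted disorder average under which the spin polarizations of the channels obey detailed balance.

---

Frozen magnetic moments, such as those of a metallic spin glass, weaken Anderson localization in a wire. Paulin and Carpentier followed this effect numerically [1,2]. As the exchange coupling $J$ grows, the localization length $\xi$ moves from one universal value to another. They pointed out that no analytical description of the intermediate values was available [2].

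The end points follow from the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [3,4]. For $N$ channels, mean free path $l_e$ and symmetry index $\beta$,

$$\xi_0=(\beta N+2-\beta)\,l_e. \tag{1}$$

Magnetic impurities act on this formula in two ways. They can change $\beta$ from 1 to 2, as an orbital field does [5]. They also mix the two spin directions, which replaces $N$ by $2N$. This second crossover is our subject. The DMPK equation does not describe it, because the transmission eigenvalues no longer decouple from the eigenvectors. The earlier analytical work known to us treats wires with two channels in all [6], or the limit of very weak coupling [7].

In this paper we solve the crossover for all $N$ and all couplings. A wave function has $4N$ components (channel, spin and direction), real for $\beta=1$ and complex for $\beta=2$. Let $\sigma=\sigma_z$ act on spin, and let $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ act on the direction index in the standing wave basis. The transfer matrix obeys the Stratonovich equation

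$$dM=\Omega\,dH\circ M,\qquad M(0)=1, \tag{2}$$

and conserves current, $M^\dagger\Omega M=\Omega$. The matrix $H(x)$ is Hermitian with independent Brownian entries, real or circular complex. Their variances are $\langle dH_{ii}^2\rangle=w_0\,dx$ and $\langle|dH_{ij}|^2\rangle=\frac\beta2w_{ij}\,dx$ for $i\ne j$. Here $w_{ij}=w_0>0$ between equal spins, and $w_{ij}=w_1>0$ between opposite spins, with $w_1\propto J^2$. The backscattering rates without and with spin flip are

$$l_e^{-1}=\tfrac12(\beta N+2-\beta)w_0,\qquad l_s^{-1}=\tfrac12\beta Nw_1 .$$

We take this model as our starting point. Like the DMPK equation, it treats channels of equal spin as equivalent. It also gives the two species independent spin-conserving potentials. This is appropriate when a Zeeman splitting, or a dominant easy-axis component of the moments, dephases them over a length much shorter than $\xi$. The case $\beta=2$ then describes randomly oriented moments in a magnetic field. The case $\beta=1$ describes coplanar moments without orbital field, for which the Hamiltonian is real. No further approximation is made.

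***Localization length.*** For a wire of length $L$, write the singular values of $M$ as $e^{\pm z_j}$, with $0\le z_1\le\dots\le z_{2N}$. The Landauer conductance is $g=\sum_j\cosh^{-2}z_j$. The ratios $z_j/L$ converge, almost surely and in the mean, to the Lyapunov exponents $\gamma_j$ [8]. As in [1], we define $\xi$ by $\langle\log g\rangle\sim-2L/\xi$, so that $\xi=1/\gamma_1$.

Our main result is

$$\boxed{\ \frac1\xi=\frac{w_0}{2}-w_1\,\kappa\,\frac{f'(\kappa)}{f(\kappa)},\qquad \kappa=\frac{w_0-w_1}{w_0+w_1},\ } \tag{3}$$

where

$$f(\kappa)=\Big\langle\sum_{j=1}^N\frac1{1-\kappa t_j}\Big\rangle_{\rm cav},\qquad \mathcal P_{\rm cav}(t)\propto\prod_{j<k}|t_j-t_k|^\beta\prod_jt_j^{\beta/2-1},\quad 0<t_j<1. \tag{4}$$

The $t_j$ are distributed as the transmission eigenvalues of a chaotic cavity [9]. Their mean density is given in (22) and (23) below, so $f$ is a single explicit integral. At $w_1=w_0$, Eq. (3) reduces to (1) with $2N$ channels and mean free path $(l_e^{-1}+l_s^{-1})^{-1}$.

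In a thick wire the crossover takes place at $w_1/w_0\sim N^{-2}$. Let $L_s=\sqrt{l_el_s/8}$ be the classical spin diffusion length, and let $N\to\infty$ at fixed $y=Nl_e/L_s$, which is proportional to $|J|$. Then

$$\boxed{\ \frac{\xi}{\xi_0}=1+\frac{I_1(y)K_1(y)}{I_0(y)K_0(y)}\qquad(\beta=2),\ } \tag{5}$$

$$\boxed{\ \frac{\xi}{\xi_0}=2-\frac{2\,I_1(y)K_0(y)}{y\,[I_0(y)K_0(y)+I_1(y)K_1(y)]}\qquad(\beta=1).\ } \tag{6}$$

To derive these formulas we first express $\gamma_1$ as a weighted growth rate. We then obtain the evolution of the weights and find its stationary state. We set $n=2N$ and choose the unit of length so that $w_0=1+\kappa$ and $w_1=1-\kappa$.

***Insulating regime.*** Close the wire at $x=0$ by a perfect reflector. This selects $n$ solutions, the columns of $X=MX_0$, where $X_0$ is a $4N\times n$ matrix with $X_0^\dagger X_0=1$ and $X_0^\dagger\Omega X_0=0$. Let $G=X^\dagger X$, let $\Delta_k$ be its leading $k\times k$ minor, and let $\Gamma=\sum_j\gamma_j$.

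Take first $X_0$ uniformly distributed, and denote this average by a bar. The ratio $\Delta_k/e^{2(z_n+\dots+z_{n-k+1})}$ is at most 1. It is at least the squared overlap determinant between the first $k$ columns of $X_0$ and the $k$ leading singular vectors of $M$. The logarithm of this overlap has a finite mean, independent of $M$. Hence, in the mean,

$$\frac{\log\Delta_n}{2L}\to\Gamma,\qquad\frac{\log\Delta_{n-1}}{2L}\to\Gamma-\gamma_1. \tag{7}$$

For every fixed $M$ and every function $h\ge0$ we have the identity

$$\frac1n\,\overline{\operatorname{tr}G^{-1}\;h(\Delta_n)}=\overline{h(\Delta_{n-1}^2/\Delta_n)}. \tag{8}$$

To prove it, use the symmetry between columns to replace $\frac1n\operatorname{tr}G^{-1}$ by $(G^{-1})_{nn}=\Delta_{n-1}/\Delta_n$. Fix the first $n-1$ columns of $X_0$, which span a space $V$. The last column lies in the plane orthogonal to $V$ and $\Omega V$. Up to a phase it is $e_\varphi=e\cos\varphi+\Omega e\sin\varphi$, where $e$ is one admissible choice and $\varphi$ is uniform.

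This plane represents the quotient $(\Omega V)^\perp/V$, which $M$ maps onto $(\Omega MV)^\perp/MV$ while preserving $\Omega$. In bases of the form $(e,\Omega e)$, the induced map is therefore a matrix $m\in SL(2,\mathbb R)$, up to a phase. Moreover $\Delta_n/\Delta_{n-1}=|me_\varphi|^2$. The polar angle $\varphi'$ of $me_\varphi$ satisfies $d\varphi'=d\varphi/|me_\varphi|^2$ and $|me_\varphi|=1/|m^{-1}e_{\varphi'}|$. Since $m^{-1}$ and $m$ have the same singular values,

$$\int\frac{d\varphi}{|me_\varphi|^{2}}\,h\big(\Delta_{n-1}|me_\varphi|^2\big)=\int d\varphi\;h\big(\Delta_{n-1}/|me_\varphi|^{2}\big).$$

This proves (8). The same change of variables underlies the known symmetry of generalized Lyapunov exponents [10].

Now choose $h(\Delta)=|(\log\Delta)/2L-\Gamma+2\gamma_1|$. By (7), the disorder average of the right side of (8) tends to zero. Let $X_0$ have any bounded density with respect to the uniform law, and let $v(X_0)$ be any bounded positive $n\times n$ matrix. The weight $Z=\operatorname{tr}(vG^{-1})$ is at most a constant times $\operatorname{tr}G^{-1}$, so

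$$\lim_{L\to\infty}\Big\langle Z\Big[\frac{\log\det G}{2L}-\Gamma+2\gamma_1\Big]\Big\rangle=0. \tag{9}$$

Weighting by $Z$ thus reverses the sign of the smallest exponent in the growth rate of $\det G$.

***Spin polarizations.*** Let $Q(\lambda)=X^\dagger(\lambda-\sigma)X$ and $R=Q^{-1}$, with $\lambda$ real. Define $c_a$ and $v_a$ by

$$\operatorname{tr}[vR(\lambda)]=\sum_a\frac{v_a}{\lambda-c_a},\qquad Z=\sum_av_a. \tag{10}$$

The poles $c_a\in[-1,1]$ are the spin polarizations, at the point $x$, of $n$ orthogonal solutions.

These quantities are unchanged by a constant change of basis $X\to XA$, $v\to A^\dagger vA$. To compute increments at a given $x$ we may therefore assume $G=1$ and $X^\dagger\sigma X=C=\operatorname{diag}(c_a)$, so that $v_a=v_{aa}$. The columns $e_a$ of $X$ and the vectors $\Omega e_a$ then form an orthonormal basis, and

$$\sigma X=XC-\Omega XS,\qquad S=X^\dagger\Omega\sigma X=-S^\dagger. \tag{11}$$

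From $\sigma^2=1$ and $\operatorname{tr}\sigma=0$ we get $CS=-SC$, $S^2=C^2-1$ and $\operatorname{tr}C=0$. The polarizations thus come in pairs. We label them by $a=\pm1,\dots,\pm N$, with $c_{-a}=-c_a$ and $c_1>\dots>c_N>0$, which excludes a set of measure zero. The matrix $S$ connects only $a$ to $-a$. We write

$$T_a=1-c_a^2,\qquad D_a=1-\kappa c_a^2 .$$

The variances of $H$ give the Itô rules

$$\begin{aligned}dH\,Y\,dH&=\Big[\tfrac\beta2\big(\operatorname{tr}Y+\kappa\sigma\operatorname{tr}\sigma Y\big)+\big(1-\tfrac\beta2\big)\big(Y^\dagger+\kappa\sigma Y^\dagger\sigma\big)\Big]dx,\\ dH\operatorname{tr}(Y\,dH)&=(Y+\kappa\sigma Y\sigma)\,dx\qquad(Y=Y^\dagger).\end{aligned} \tag{12}$$

The Itô form of (2) is $dX=\Omega\,dH\,X+\frac14(2-\beta)(1+\kappa)X\,dx$. With $B=\Omega^\dagger(\lambda-\sigma)X$, it follows that

$$dQ=B^\dagger dH\,X+X^\dagger dH\,B+\big[2\beta N(\lambda-\kappa C)+(2-\beta)(1+\kappa)(\lambda-C)\big]dx. \tag{13}$$

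If $B'$ denotes $B$ at a second value $\lambda'$, the products needed in (12) are

$$X^\dagger B=S,\qquad X^\dagger\sigma B=-\lambda S,$$
$$B^\dagger B'=\lambda\lambda'+1-(\lambda+\lambda')C,\qquad B^\dagger\sigma B'=(\lambda\lambda'+1)C-(\lambda+\lambda').$$

We also have $\operatorname{tr}RS=0$ and $-SRS=(1-C^2)(\lambda+C)^{-1}$. Summing the four terms of $dQ\,R\,dQ$ gives a diagonal matrix,

$$\frac{(dQ\,R\,dQ)_{aa}}{dx}=\beta\sum_b\frac{\Phi_{ab}(\lambda)}{\lambda-c_b}+(2-\beta)\Big[\frac{\Phi_{aa}(\lambda)}{\lambda-c_a}+\frac{(1+\kappa\lambda^2)T_a}{\lambda+c_a}\Big], \tag{14}$$

where $\Phi_{ab}(\lambda)=(\lambda^2+1)(1+\kappa c_ac_b)-(1+\kappa)\lambda(c_a+c_b)$. Similarly, for real diagonal $Y$,

$$\frac{dQ(\lambda)\operatorname{tr}[Y\,dQ(\lambda')]}{2\,dx}=\big[(\lambda\lambda'+1)(1+\kappa C^2)-(1+\kappa)(\lambda+\lambda')C\big]Y+(1+\kappa\lambda\lambda')SYS. \tag{15}$$

We first let $\lambda,\lambda'\to\infty$, so that $Q/\lambda\to G$. By (13) and (14), the drift of $G$ and $(dG)^2/dx$ both equal $2\beta N+(2-\beta)(1+\kappa)$. Hence $G^{-1}$ has no drift. All moments of $M^{\pm1}$ are finite, so $\langle Z\rangle$ is constant. The drift of $\log\det G$ is also constant, and equals $2\Gamma$ by (7). Eq. (15) with $Y=1$ gives

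$$dZ\;d\log\det G=-2\sum_av_a(3-\kappa-2D_a)\,dx.$$

Applying Itô's formula to $Z\log\det G$ and comparing with (9), we obtain

$$\gamma_1=\frac{3-\kappa}{2}-\lim_{L\to\infty}\frac1L\int_0^L\frac{\langle\sum_av_aD_a\rangle}{\langle Z\rangle}\,dx. \tag{16}$$

The motion of the $c_a$ and $v_a$ is read from the poles at finite $\lambda$. The noise in $c_b$ is that of $-Q(\lambda)_{bb}$ at $\lambda=c_b$, so (15) yields

$$d\operatorname{tr}(vR)\;dc_b=2T_b\Big[\frac{v_b(1-\kappa\lambda c_b)}{(\lambda-c_b)^2}-\frac{v_{-b}(1+\kappa\lambda c_b)}{(\lambda+c_b)^2}\Big]dx.$$

Matching poles with (10) gives, for $j,k>0$,

$$dc_j\,dc_k=2\delta_{jk}T_jD_j\,dx,\qquad dv_a\,dc_j=-2\delta_{j,|a|}\,\kappa c_jT_j\,v_a\,dx. \tag{17}$$

The drift of $\operatorname{tr}(vR)$ is $\sum_av_a\rho_a(\lambda)$, where $(\lambda-c_a)^2\rho_a$ is (14) minus the $aa$ entry of the bracket in (13). To evaluate its poles we use

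$$\Phi_{ab}(c_b)=D_b(1-c_ac_b),\qquad\Phi_{aa}'(c_a)=-2\kappa c_aT_a.$$

The simple poles show that the drift of $v_b$ is $\sum_av_aq_{ab}$, with

$$q_{ab}=\beta\,\frac{D_b(1-c_ac_b)}{(c_a-c_b)^2}+(2-\beta)\,\delta_{b,-a}\frac{(1+\kappa c_a^2)T_a}{4c_a^2}\qquad(b\ne a). \tag{18}$$

Since $Z$ has no drift, $q_{aa}=-\sum_{b\ne a}q_{ab}$. The double pole of $\rho_j$ at $c_j$ has coefficient $\mu_j-2\kappa c_jT_j$, where $\mu_j$ is the drift of $c_j$. Therefore

$$\begin{aligned}\mu_j&=\beta D_j\sum_{b\ne j}\frac{1-c_jc_b}{c_j-c_b}+(2-\beta)\frac{(1+\kappa c_j^2)T_j}{2c_j}-2\kappa c_jT_j-2\beta N(1-\kappa)c_j\\&=T_jD_j\Big[\frac1{c_j}+\sum_{k>0,\,k\ne j}\frac{2\beta c_j}{c_j^2-c_k^2}\Big]-\beta c_jD_j+\beta(2N-1)\kappa c_jT_j.\end{aligned} \tag{19}$$

The second line follows from $\frac{1-c_jc_b}{c_j-c_b}=\frac{T_j}{c_j-c_b}+c_j$ and $D_j-(1-\kappa)=\kappa T_j$.

The weight therefore hops between diffusing polarizations, as in the eigenvector moment flow of Bourgade and Yau [11].

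***Stationary state.*** Eq. (19) is equivalent to $\mu_j=T_jD_j\,\partial_j\log(\mathcal PT_jD_j)$, where $\partial_j=\partial/\partial c_j$ and

$$\mathcal P(c)\propto\prod_{j<k}|c_j^2-c_k^2|^\beta\prod_jc_j\,T_j^{\beta/2-1}D_j^{-p},\qquad p=\beta N+1-\frac\beta2. \tag{20}$$

A similar Coulomb gas describes reflection from an absorbing wire [12]. By (17)–(19), the drift of an observable $\sum_av_aF_a(c)$ is $\sum_av_a(\mathcal LF)_a$, with

$$(\mathcal LF)_a=\frac1{\mathcal PD_a}\sum_{j=1}^N\partial_j\big(\mathcal PD_a\,T_jD_j\,\partial_jF_a\big)+\sum_{b\ne a}q_{ab}(F_b-F_a).$$

The rates (18) satisfy detailed balance, $D_aq_{ab}=D_bq_{ba}$. In $\sum_a\mathcal PD_a(\mathcal LF)_a$ the hopping terms thus cancel pointwise, and a total derivative remains. The factor $\mathcal PT_j$ vanishes at $c_j=0$, at $c_j=1$ and at $c_j=c_k$. Consequently

$$\int dc\;\mathcal P\sum_aD_a(\mathcal LF)_a=0 \tag{21}$$

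whenever the derivatives $\partial_jF_a$ are bounded.

We must check that (21) covers the observable in (16) at every length. Consider observables $\operatorname{tr}[v\,\eta(X)]$ in which $\eta$ is smooth, Hermitian, and satisfies two conditions:

- $\eta(XA)=A^{-1}\eta(X)(A^\dagger)^{-1}$ for every change of basis $A$;
- $\eta(UX)=\eta(X)$ for every unitary $U$ (real if $\beta=1$) with $U\sigma=\sigma U$ and $U\Omega=\pm\Omega U$.

The choice $\eta=G^{-1}-\kappa(G^{-1}X^\dagger\sigma X)^2G^{-1}$ gives $\sum_av_aD_a$. The class is preserved by the average $\eta(X)\to\langle\eta(MX)\rangle$, because $UMU^{-1}$ has the same law as $M$.

Each such $\eta$ is diagonal in the basis $e_a$. Indeed, take signs $\epsilon_a$ with $\epsilon_a\epsilon_{-a}$ independent of $a$. By (11), the map $Ue_a=\epsilon_ae_a$, $U\Omega e_a=\epsilon_{-a}\Omega e_a$ is an allowed symmetry. Hence $\eta_{ab}=\epsilon_a\epsilon_b\eta_{ab}$, and for $a\ne b$ we can choose $\epsilon_a\epsilon_b=-1$.

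Eq. (11) also shows that an allowed $U$ brings the columns of $X$, up to phases, to the form

$$e_j=\cos\tfrac{\theta_j}2\,|j{\uparrow}\rangle+\sin\tfrac{\theta_j}2\,\Omega|j{\downarrow}\rangle,\qquad e_{-j}=\cos\tfrac{\theta_j}2\,|j{\downarrow}\rangle+\sin\tfrac{\theta_j}2\,\Omega|j{\uparrow}\rangle.$$

Here $c_j=\cos\theta_j$, and $|j{\uparrow}\rangle$, $|j{\downarrow}\rangle$ are fixed standing waves in channel $j$. So $F_a=\eta_{aa}$ is a smooth function of the $\theta_j$. It is even in each of them, as one sees by reversing the sign of the channel $j{\downarrow}$. The derivatives $\partial_jF_a$ are therefore bounded, and (21) holds on the whole class.

It remains to choose the initial condition. The solutions $X$ define a unitary reflection matrix $r$, symmetric for $\beta=1$. In the travelling wave basis $C$ is equivalent to $\frac12(\sigma+r^\dagger\sigma r)$, so the $T_j$ are the eigenvalues of $r_{\downarrow\uparrow}^\dagger r_{\downarrow\uparrow}$. For uniform $X_0$ the matrix $r$ belongs to the circular ensemble, and the $T_j$ have the law $\mathcal P_{\rm cav}$ [9]. This is (20) without the factors $D_j^{-p}$.

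We give $X_0$ the bounded density proportional to $\prod_jD_j^{-p}$, and take $v=1-\kappa(X_0^\dagger\sigma X_0)^2$. At $x=0$ the $c_j$ then have the law $\mathcal P$, and $v_a=D_a$. By the backward Kolmogorov equation and (21), $\langle\sum_av_aD_a\rangle$ does not depend on $x$. Eq. (16) becomes

$$\gamma_1=\frac{3-\kappa}2-\frac{\langle\sum_jD_j^2\rangle_{\mathcal P}}{\langle\sum_jD_j\rangle_{\mathcal P}}.$$

Finally set $t_j=T_j/D_j$. Then

$$D_j=\frac{1-\kappa}{1-\kappa t_j},\qquad|t_j-t_k|=\frac{(1-\kappa)|c_j^2-c_k^2|}{D_jD_k},\qquad|dt_j|=\frac{2(1-\kappa)c_j\,dc_j}{D_j^2}.$$

The powers of $D_j$ cancel, and $\mathcal P\,dc$ becomes $\mathcal P_{\rm cav}\,dt$. Thus $\langle\sum_jD_j\rangle=(1-\kappa)f$ and $\langle\sum_jD_j^2\rangle=(1-\kappa)^2(f+\kappa f')$, which gives

$$\gamma_1=\frac{1+\kappa}2-\kappa(1-\kappa)\frac{f'}f .$$

This is Eq. (3).

***Thick wires.*** For $\beta=2$, the law (4) is the Legendre unitary ensemble, with mean density

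$$\nu_2(t)=\sum_{k=0}^{N-1}(2k+1)P_k(2t-1)^2. \tag{22}$$

For $\beta=1$ we use a theorem of Forrester and Rains [13]. Superpose two independent $\beta=1$ samples of (4) and keep the first, third, … points, counted down from $t=1$. The result is a $\beta=2$ sample. Let $\chi(t)=\langle\prod_j\operatorname{sgn}(t-t_j)\rangle$ for $\beta=1$. The superposition has an odd number of points above $t$ with probability $(1-\chi^2)/2$. The mean numbers of points above $t$ therefore obey $\mathcal N_1=\mathcal N_2-\frac14(1-\chi^2)$.

The derivative $\chi'$ is proportional to $t^{-1/2}$ times the mean characteristic polynomial of the ensemble with $N-1$ points. By Aomoto's formula [14], this polynomial is proportional to the Jacobi polynomial $P^{(1,0)}_{N-1}(2t-1)$. The normalization follows from $\chi(1)=1$ and $\chi'(1)=2\nu_1(1)=\nu_2(1)=N^2$. Hence

$$\nu_1=\nu_2-\tfrac12\chi\chi',\qquad\chi'(t)=t^{-1/2}\sum_{k=0}^{N-1}(2k+1)P_k(2t-1). \tag{23}$$

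In the thick wire limit $4N^2(1-\kappa)\to y^2$. With $u=2N\sqrt{1-t}$ we have $D\to y^2/(y^2+u^2)$. The Mehler–Heine formula $P_k(2t-1)\simeq J_0(ku/N)$ [15] gives $\chi\to J_0(u)$ and

$$\frac{d\mathcal N_\beta}{du}\to\frac u2\big[J_0(u)^2+J_1(u)^2\big]-\frac{2-\beta}2J_0(u)J_1(u).$$

Bernstein's inequality for Legendre polynomials [15] gives $\mathcal N_1\le\mathcal N_2\le\text{const}\cdot u$, uniformly in $N$. We may therefore pass to the limit in $\langle\sum_jD_j\rangle$ and $\langle\sum_jD_j^2\rangle$. Call the first limit $\tau(y)$. The second is then $\tau-\frac y2\tau'$, so

$$\frac{\xi_0}{\xi}=\frac{y\,\tau'(y)}{2\,\tau(y)}. \tag{24}$$

The integrals

$$\int_0^\infty\frac{uJ_k(u)^2\,du}{u^2+y^2}=I_kK_k,\qquad\int_0^\infty\frac{J_0(u)J_1(u)\,du}{u^2+y^2}=\frac{I_1K_0}{y}$$

give

$$\tau=\frac{y^2}2(I_0K_0+I_1K_1)-\frac{2-\beta}2\,y\,I_1K_0 .$$

Thus $\tau'=yI_0K_0$ for $\beta=2$, and $\tau'=\frac y2(I_0K_0+I_1K_1)$ for $\beta=1$. Inserting these in (24) proves (5) and (6). Products of Bessel functions of this kind also appear in the local correlations of a single wire [16].

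Since $T_j=t_jD_j$, the function $\tau$ is also the limit of $\langle\operatorname{tr}r_{\downarrow\uparrow}^\dagger r_{\downarrow\uparrow}\rangle_{\mathcal P}$. Eq. (24) therefore expresses the localization length through the spin-flip reflection of a long wire.

For $y\ll1$, both classes give

$$\frac\xi{\xi_0}\simeq1+\frac1{2\log(1/y)}.$$

This is the inverse logarithmic sensitivity found for weakly coupled chains in [7]. Spin flips change $\xi$ appreciably even when $L_s\gg\xi_0$.

***Metallic regime.*** For $y\gg1$ the spins are mixed on a scale where the wire is still a good metal. Eqs. (6) and (5) become

$$\xi\simeq2\xi_0-L_s\quad(\beta=1),\qquad\xi\simeq2\xi_0-\frac{2L_s^2}{\xi_0}\quad(\beta=2).$$

Weak localization provides an independent check of the first correction. For $\beta=1$, the Cooperon that is antisymmetric between the two species decays over $L_s$. It lowers the conductance from $2Nl_e/L$ to $(2Nl_e-L_s)/L$. The orthogonal relation $\xi=gL$, applied to this renormalized conductance, gives the same result. For $\beta=2$ there is no Cooperon, and the term linear in $L_s$ is indeed absent.

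To conclude, we have obtained the localization length throughout the crossover from $N$ to $2N$ channels driven by frozen magnetic impurities. The formula is exact for the model (2) at every width and coupling, and has a closed universal limit in each symmetry class. It does not cover isotropic moments in zero field, the case simulated in [1]. There the dephasing of the two species, their mixing and the breaking of time reversal all set in at the same scale, and that combined crossover remains open. Eq. (5) could be tested by the Landauer method of [1] after adding a magnetic field.

Note: a recent preprint by Grabsch [17] gives the Lyapunov spectrum of the multichannel Schrödinger equation at any energy, also in the form of logarithmic derivatives. The potential there couples all channels equally, which at high energy corresponds to $\kappa=0$ and $\beta=2$. Anisotropic couplings, such as those treated here, are left open in that work.
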